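# A counting proof of the cubic lower bound for adaptive relaxation algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atalig, Hickerson, Srivastav, Zheng and Chrobak showed that relaxation-based shortest-path algorithms need $\Omega(n^3)$ steps, even if they may test edges and compare labels and weights. We give a short proof by counting. The input hides one of $(n-1)!$ paths, and this path can be decoded from $\lfloor (n-1)/2\rfloor$ step numbers of the run. The argument covers deterministic and randomized algorithms at once. It also shows that a subcubic algorithm succeeds with only exponentially small probability.

## 1. Introduction

### The model

We use the model of [1]. The input is the complete directed graph on $V=\{0,\dots,n-1\}$, $n\ge3$, with source $s=0$ and edge weights $\ell$ that form no negative cycle. Each vertex has a *label*. Initially $D[s]=0$ and $D[v]=\ell(s,v)$ for $v\ne s$. An edge $(u,v)$ is *tense* if $D[u]+\ell(u,v)<D[v]$.

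A step is one of the following:

- a *relaxation*: $D[v]\leftarrow\min\{D[v],\,D[u]+\ell(u,v)\}$;
- an *edge query*: is $(u,v)$ tense?
- a *label comparison*: is $D[u]<D[v]$?
- a *weight comparison*: is $\ell(e)<\ell(f)$?

A deterministic algorithm is a decision tree of such steps. A randomized algorithm is a probability distribution over such trees. The *time* of a run is the number of steps until every label equals the distance from $s$. It is $\infty$ if this never happens.

### Previous results

For algorithms that make no queries, Eppstein [2] proved lower bounds of $(\frac16-o(1))n^3$ (deterministic) and $(\frac1{12}-o(1))n^3$ (randomized). Hu and Kozma [4] raised the deterministic constant to the optimal $\frac12$.

Atalig et al. [1] extended the $\Omega(n^3)$ bound to adaptive algorithms, both for deterministic time and for randomized expected time. Their Theorem 1 allows edge queries and uses nonnegative symmetric weights. Their Theorem 2 allows all three kinds of queries and uses negative weights.

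Theirs is the only proof I know of. It has three parts:

1. For deterministic algorithms, an adversary with edge-marking rules is verified through two systems of invariants.
2. For randomized algorithms, a second family of weights is analyzed using Yao's principle and conditional expectations. This part is a sketch, and the proof of its main invariant is omitted.
3. A reduction removes the comparisons.

### The theorem

An *ordering* is a list $x=(x_0,\dots,x_{n-1})$ of all the vertices with $x_0=s$. Put $m=\lfloor (n-1)/2\rfloor$.

**Theorem.** There are integer weightings $\ell_x$ and $\ell'_x$, indexed by the orderings, with the following property. For a uniformly random $x$, every deterministic or randomized algorithm, and every integer $T\ge0$,
$$\Pr[\text{time}\le T]\;\le\;\binom Tm\Big/(n-1)! \tag{1}$$
in each of two settings.

- **(a)** The algorithm uses relaxations and edge queries. The input is $\ell_x$, which is symmetric, positive, and at most $n^2+n$.
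- **(b)** The algorithm uses relaxations and all three kinds of queries. The input is $\ell'_x$, which has no negative cycle and has absolute values $O(n^4)$.

Since $r!\ge(r/e)^r$, the right side of (1) is at most
$$\frac{T^m}{m!\,(2m)!}\le\Big(\frac{e^3\,T}{4m^3}\Big)^m ,$$
which is at most $2^{-m}$ for $T\le m^3/11$. So every algorithm has an input on which it finishes within $m^3/11$ steps with probability at most $2^{-m}$. Its expected time on that input is $\Omega(n^3)$. This gives both parts of Theorems 1 and 2 of [1].

### What is new

The new contribution is the analysis. Parts 1 and 2 above are replaced by a three-case description of the tense edges (Lemma 1) and an injection (Lemma 2). There is no adversary, and probability enters only through a final averaging.

The conclusion is also stronger. Reference [1] rules out success probability $1-o(1)$ in time $o(n^3)$, whereas (1) rules out any success probability above $2^{-m}$. The weights in the randomized case of (b) drop from $O(n^5)$ to $O(n^4)$.

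Several ingredients are borrowed:

- Charging every second edge of a hidden path is Eppstein's idea [2].
- The weights are a small variant of those in [1, §5].
- Section 4 is the reduction of [1, §4], proved again here.
- Encoding arguments are a standard method; see [5].

The proof of the Theorem occupies Sections 2–4 and uses no lemma from these papers. An optional appendix recovers the leading constants and the smaller deterministic weights of [1].

## 2. The weights and their tense edges

Let $c=n$ and $L=(c+1)n$. For $i<j$ define
$$\ell_x(x_i,x_j)=\ell_x(x_j,x_i)=\begin{cases}c & \text{if } j=i+1,\\ L-(c+1)i & \text{if } j\ge i+2 \text{ and } i \text{ is even},\\ L & \text{if } j\ge i+2 \text{ and } i \text{ is odd}.\end{cases}$$
All weights lie in $[c,L]$, so all labels stay in $[0,L]$.

Define the *offer* of $x_i$ to $v$ as
$$F(i,v)=ci+\ell_x(x_i,v).$$
We have $F(i,x_j)\ge cj$ for all $i\ne j$. This is clear for $j\le i+1$, and otherwise $F(i,x_j)\ge L-i>cn$. Summing $\ell_x(x_i,x_j)\ge cj-ci$ along a path shows that the distance from $s$ to $x_j$ is at least $cj$. The path $x_0,\dots,x_j$ attains this value.

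A *state* consists of:

- a prefix $P=(x_0,\dots,x_k)$ with $k$ even;
- a number $p(v)\in\{0,2,\dots,k\}$ for each vertex $v\notin P$.

The state *describes* the labels if
$$D[x_i]=ci\quad(i\le k),\qquad D[v]=F(p(v),v)\quad(v\notin P).$$
The initial labels are described by $P=(s)$ and $p\equiv0$. For $k\le n-3$, call the edge $(x_{k+1},x_{k+2})$ the *key*.

**Lemma 1.** Suppose a state with $k\le n-3$ describes the labels. Then the tense edges are exactly the following, and after one is relaxed the updated state describes the new labels.

- **(R1)** The edges $(x_i,v)$ with $v\notin P$, $i$ even and $p(v)<i\le k$. The update is $p(v)\leftarrow i$.
- **(R2)** The key $(u,v)$, provided $p(u)=k$. The update appends $u,v$ to $P$.

*Proof.* The labels in $P$ are the true distances, and no relaxation takes a label below the true distance. So no edge into $P$ is tense.

Let $v\notin P$. For even $i\le k$ we have $F(i,v)=L-i$, with the single exception $F(k,x_{k+1})=c(k+1)<L-k$. Hence
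$$F(0,v)>F(2,v)>\dots>F(k,v)\qquad\text{and}\qquad D[v]\le L-p(v).$$
There are three cases for an edge $(u,v)$.

1. *$u=x_i$ with $i\le k$ even.* The edge is tense iff $F(i,v)<F(p(v),v)$, that is, iff $i>p(v)$. Relaxing it then sets $D[v]=F(i,v)$. This is (R1).

2. *$u\notin P$ and $D[u]=L-p(u)$.* Since
$$p(u)-p(v)\le c, \tag{$*$}$$
we get $D[u]+\ell_x(u,v)\ge L-p(u)+c\ge L-p(v)\ge D[v]$. The edge is not tense.

3. *Otherwise,* $u=x_i$ with $i$ odd, and either $i<k$, or $i=k+1$ and $p(u)=k$. If the edge is not the key, its weight is $L\ge D[v]$, so it is not tense. If it is the key, then $D[u]=c(k+1)$ and
$$D[u]+\ell_x(u,v)=c(k+2)<L-p(v)=D[v].$$
So it is tense, and relaxing it sets $D[v]=c(k+2)$. This is (R2). ∎

Thus, given the state, one bit about the hidden ordering suffices to carry out a step: whether the edge being queried or relaxed is the key.

## 3. Counting: proof of (a)

**Lemma 2.** A deterministic algorithm that uses only relaxations and edge queries finishes within $T$ steps on $\ell_x$ for at most $\binom Tm$ orderings $x$.

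*Proof.* For $k=0,2,\dots,2m-2$, let *stage $k$* consist of the steps taken from a state with $P=(x_0,\dots,x_k)$. In such a state the label of $x_{k+2}$ exceeds $cn$, so it is wrong. A run that finishes must therefore complete all $m$ stages, and each stage ends by relaxing its key.

Suppose the run on $\ell_x$ finishes within $T$ steps. In each stage, record the number of the first step that *touches* (queries or relaxes) the key of that stage. This gives an $m$-element set $S(x)\subseteq\{1,\dots,T\}$. We show that $S(x)$ determines $x$.

Knowing only the algorithm and $S(x)$, replay the run and keep track of the state, which starts as $P=(s)$, $p\equiv0$. At each step the algorithm names an edge, and we can tell whether it is the current key:

- before the recorded step of the current stage, it is not the key;
- from the recorded step on, we know the key, because it is the edge named at that step.

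Lemma 1 then gives the answer to the query, or the state after the relaxation, and the replay continues. After $m$ stages we know $x_0,\dots,x_{2m}$. At most one vertex remains, so we know $x$. ∎

There are $(n-1)!$ orderings, so (1) holds for deterministic algorithms. Averaging over the choice of tree gives (1) for randomized algorithms. This proves (a).

## 4. Removing comparisons: proof of (b)

Fix integers $g(v)$, with $g(s)=0$, such that the differences $g(v)-g(u)$ for ordered pairs $u\ne v$ are all distinct. In particular, $g$ is injective.

The choice $g(v)=2^v-1$ would do. To get $g=O(n^2)$, follow Erdős and Turán [3]: take a prime $q$ with $n\le q\le 2n$ and put
$$g(v)=2qv+(v^2\bmod q).$$
Rounding $g(v)-g(u)$ to the nearest multiple of $2q$ reveals $v-u$, and reducing it modulo $q$ reveals $v^2-u^2 \bmod q$. Their quotient is $v+u \bmod q$. Since $q$ is odd, this determines $u$ and $v$.

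Let $K=L+1$ and
$$\ell'_x(u,v)=\ell_x(u,v)+K\,(g(v)-g(u)).$$
Cycle lengths are unchanged, and the distance to $v$ is shifted by $Kg(v)$.

Perform the same relaxations on $\ell_x$ and $\ell'_x$, with labels $D$ and $D'$ respectively. The identity
$$D'[v]=D[v]+Kg(v)$$
holds initially and is preserved by each relaxation. So the two runs have the same tense edges and finish at the same moment.

All values of $D$ and $\ell_x$ lie in $[0,K)$. Therefore
$$D'[u]<D'[v]\iff g(u)<g(v),$$
$$\ell'_x(u,v)<\ell'_x(y,z)\iff g(v)-g(u)<g(z)-g(y).$$
Every comparison thus has an answer that does not depend on $x$.

In any decision tree, bypass each comparison node by following its fixed answer. The new tree uses only relaxations and edge queries. For every $x$, its time on $\ell_x$ is at most the time of the original tree on $\ell'_x$. Hence (b) follows from (a), and the Theorem is proved. ∎

## Appendix: leading constants and smaller weights

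The arguments in [1] also yield the leading constants $\frac16$ and $\frac1{12}$, and weights $O(n)$ in the deterministic case of (a). These refinements follow from Lemma 1 by the stage-by-stage accounting of [1, 2], so nothing is lost by the shorter route.

Let $N=\sum r(r-1)$, summed over $r=n-1,n-3,\dots$ with $r\ge2$. Then $N=n^3/6-O(n^2)$.

**Proposition.** In both settings, the expected time for a uniformly random $x$ is at least $N/2$. Every deterministic algorithm takes time at least $N$ on some input. In setting (a) this input can be chosen symmetric with weights in $[2,3n]$. In setting (b) it can be chosen with weights of absolute value $O(n^3)$.

*Proof.* By averaging and Section 4, it suffices to treat a deterministic algorithm in setting (a).

By Lemma 1, the run before stage $k$ depends only on $P=(x_0,\dots,x_k)$. Fix $P$, and assume stage $k$ is reached, since otherwise the time is infinite. Let $r=n-1-k$. Continue the run *blindly*, treating only the edges in (R1) as tense.

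For each of the $r(r-1)$ edges $(u,v)$ with both ends outside $P$, let $\tau(u,v)$ be the first step of this continuation that touches $(u,v)$ while $p(u)=k$. Put $\tau(u,v)=\infty$ if there is no such step. The finite values of $\tau$ are distinct positive integers.

If $(u,v)$ is the key, the true run follows the blind one until step $\tau(u,v)$, so the stage cannot end earlier. Given $P$, the key of a random ordering is uniform among these edges. The stage therefore has expected length at least $r(r-1)/2$, and summing gives $N/2$.

For the worst case, choose the keys one after another to maximize $\tau$. Each stage then lasts at least $r(r-1)$ steps, so the time is at least $N$.

With this choice, if stage $k$ ends, then every $u\notin P$ has reached $p(u)=k$, because $u$ is the tail of one of the candidate edges. So throughout the run, the values of $p$ at any moment differ by at most $2$, and $(*)$ holds with $c=2$. Inequality $(*)$ is the only place where the proof of Lemma 1 used $c=n$, and the rules (R1) and (R2) do not mention $c$. Hence the same run occurs for $c=2$ and $L=3n$. Section 4 with $K=3n+1$ then gives weights $O(n^3)$ in setting (b). ∎

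## References

[1] S. Atalig, A. Hickerson, A. Srivastav, T. Zheng and M. Chrobak. Lower bounds for adaptive relaxation-based algorithms for single-source shortest paths. *ISAAC 2024*, LIPIcs 322, 8:1–8:16. arXiv:2411.06546.

[2] D. Eppstein. Lower bounds for non-adaptive shortest path relaxation. *WADS 2023*, LNCS 14079, 416–429. arXiv:2305.09230.

[3] P. Erdős and P. Turán. On a problem of Sidon in additive number theory, and on some related problems. *J. London Math. Soc.* 16 (1941), 212–215.

[4] J. Hu and L. Kozma. Non-adaptive Bellman-Ford: Yen's improvement is optimal. arXiv:2402.10343.

[5] P. Morin, W. Mulzer and T. Reddad. Encoding arguments. *ACM Computing Surveys* 50(3), 2017.
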